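\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\title{$b$-Colourings of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $b$-colouring is a proper colouring in which every colour class contains a vertex adjacent to all the other classes. Blidia, Maffray and Zemir, refining a question of El Sahili and Kouider, conjectured that every $d$-regular graph of girth at least five other than the Petersen graph has a $b$-colouring with $d+1$ colours. We prove this for all sufficiently large $d$, assuming only that the codegree is bounded. We also study how many vertices force an arbitrary $d$-regular graph to have such a colouring. We lower the known cubic bound to $O(d^{5/2})$, and show that the exponent cannot be taken below $11/5$. In particular, no quadratic bound holds.
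\end{abstract}

\section{Introduction}

Every $d$-regular graph can be properly coloured with $d+1$ colours, and one may ask how few repetitions such a colouring need have on the neighbourhoods. Liu and Reed \cite{lr} call a proper colouring {\it $p$-peaceful} if each neighbourhood contains at most $p$ vertices whose colour is repeated in that neighbourhood. They show that with $d+1$ colours, $p$ may have to be as large as $(1-e^{-1}-o(1))d$. We use their approach on an older problem, which asks for no repetitions at all, but only at one vertex of each colour.

In a proper colouring, a vertex is {\it dominant} if every colour other than its own appears on its neighbourhood. A {\it $b$-colouring} is a proper colouring with a dominant vertex of each colour. The {\it $b$-chromatic number} $b(G)$, introduced by Irving and Manlove \cite{im}, is the largest number of colours in a $b$-colouring of $G$. See \cite{jp} for a survey. If $G$ is $d$-regular then $b(G)\le d+1$, and $K_{d,d}$ shows that $b(G)$ can be as small as two.

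Kouider \cite{k} proved that $b(G)=d+1$ if $G$ is $d$-regular and has girth at least six. El Sahili and Kouider \cite{ek} asked whether girth five is enough. Blidia, Maffray and Zemir observed that the Petersen graph is an exception, and proposed the following, which they verified for $d\le 6$.

\begin{conjecture}[\cite{bmz}]\label{conj}
Every $d$-regular graph $G$ of girth at least five, other than the Petersen graph, satisfies $b(G)=d+1$.
\end{conjecture}

The conjecture is known under restrictions on the $6$-cycles \cite{ek,dfprz}, for diameter at least six \cite{s}, and for graphs with at least $d^3+d$ vertices \cite{ekm}. Recent work on stronger notions, under similar restrictions, appears in \cite{bb,jl}. Without further hypotheses, the best lower bound we know of is Shaebani's $\lfloor\frac{d+3}{2}\rfloor$ \cite{s}, which improved a bound of Cabello and Jakovac \cite{cj} by one.

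Our main result needs much less than girth five. (The {\it maximum codegree} of a graph is the largest number of common neighbours of two distinct vertices.)

\begin{theorem}\label{sparse}
For every $\varepsilon\in(0,1)$ there is a $d_0$ such that for $d\ge d_0$, every $d$-regular graph $G$ with at least $\varepsilon d^2$ vertices and maximum codegree at most $d^{1-\varepsilon}$ satisfies $b(G)=d+1$.
\end{theorem}

Counting the paths of length two from a vertex shows that a $d$-regular graph of maximum codegree at most $t$ has more than $d(d-1)/t$ vertices. Hence we obtain:

\begin{corollary}\label{cor}
For every $t\ge1$ and all sufficiently large $d$, every $d$-regular graph $G$ of maximum codegree at most $t$ satisfies $b(G)=d+1$. In particular, Conjecture \ref{conj} holds for all sufficiently large $d$, even if only $4$-cycles are forbidden.
\end{corollary}

The number of vertices required in Theorem \ref{sparse} is optimal up to a logarithmic factor.

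\begin{theorem}\label{random}
For all sufficiently large $d$, there is a $d$-regular graph $G$ with at least $\frac{d^2}{6\log d}$ vertices and maximum codegree at most $d^{2/3}$ such that $b(G)\le d$.
\end{theorem}

We next drop the condition on the codegree. Let $f(d)$ be the least integer such that every $d$-regular graph $G$ with at least $f(d)$ vertices has $b(G)=d+1$. Kratochv\'il, Tuza and Voigt \cite{ktv} proved that $f(d)\le d^4$. This was improved to $2d^3$ by Cabello and Jakovac \cite{cj}, and to $2d^3-2d^2+2d$ by El Sahili, Kouider and Mortada \cite{ekm}. We reduce the exponent.

\begin{theorem}\label{general}
There is a $C$ such that $f(d)\le Cd^{5/2}$ for every $d\ge1$.
\end{theorem}

For $d\ge2$, the union of $d$ disjoint copies of $K_{d,d}$ shows that $f(d)>2d^2$. The question of whether $f(d)=O(d^2)$ goes back, to our knowledge, to \cite{cj}. The answer is no.

\begin{theorem}\label{example}
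For infinitely many $d$, we have $f(d)>\frac16 d^{11/5}$.
\end{theorem}

We do not settle Conjecture \ref{conj} for small $d$, although Corollary \ref{cor} and the finiteness of $f(d)$ leave only finitely many possible counterexamples. The correct exponent for $f(d)$ also remains open.

The proof of Theorem \ref{sparse} builds on the idea behind the theorem of Liu and Reed on graphs of small codegree \cite[Section 6]{lr}. During a random colouring procedure, one records for each vertex $u$ and colour $c$ how available $c$ is on the neighbours of $u$. The codegree bound makes this quantity concentrated, so no colour is favoured in any neighbourhood. We need exact rather than approximate conclusions, so we set aside part of each chosen neighbourhood and colour it last, in one step, by a random perfect matching. In place of equalizing coin flips we use martingale weights, a device due to Johansson (see \cite[Chapter 13]{mr}).

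Section \ref{sec:prelim} collects our tools. The short construction for Theorem \ref{example} is in Section \ref{sec:example}. In Section \ref{sec:random} we prove Theorem \ref{random}, adapting the random construction of \cite[Section 4]{lr}. Theorem \ref{general} is proved in Section \ref{sec:general}, and Theorem \ref{sparse} in Section \ref{sec:sparse}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural. Throughout, $k=d+1$ and the colours are $1,\dots,k$. We write $N[v]=N(v)\cup\{v\}$. Under a partial colouring, a set is {\it rainbow} if its coloured vertices have distinct colours. In a proper $k$-colouring of a $d$-regular graph, $v$ is dominant precisely if $N[v]$ is rainbow.

To prove that $b(G)=k$, we choose distinct vertices $v_1,\dots,v_k$, called {\it centres}. We always write $Q_i=N[v_i]$ and $W=\bigcup_i Q_i$.

\begin{observation}\label{greedy}
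Let $G$ be $d$-regular. If $G[W]$ has a proper $k$-colouring in which each $v_i$ has colour $i$ and each $Q_i$ is rainbow, then $b(G)=k$.
\end{observation}

\begin{proof}
Since $k>d$, the colouring extends greedily to $G$. Each $v_i$ is then dominant.
\end{proof}

We use the following two results.

\begin{theorem}[Haxell \cite{h}]\label{haxell}
Let $D\ge1$. If the vertex set of a graph of maximum degree at most $D$ is partitioned into sets of size at least $2D$, then some independent set contains a vertex of each part.
\end{theorem}

\begin{theorem}[Freedman \cite{f}]\label{freedman}
Let $Y_0,\dots,Y_\ell$ be a martingale whose increments have absolute value at most $R$. Suppose that the sum of the conditional variances of the increments is always at most $V$. Then for $x>0$,
$$P\Big(\max_i|Y_i-Y_0|\ge x\Big)\le 2\exp\Big(-\frac{x^2}{2(V+Rx)}\Big).$$
\end{theorem}

\section{The Proof of Theorem \ref{example}}\label{sec:example}

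Let $q\ge3$, and let $F$ be the graph on $\{1,\dots,q\}^2$ in which two vertices are adjacent if they agree in exactly one coordinate. It is vertex-transitive and $(2q-2)$-regular, and any two distinct nonadjacent vertices have exactly two common neighbours. Set
$$s=2q^2(q-1)^2,\qquad m=s-2-\frac{(2q-3)s}{q^2}=2(q-1)^2(q^2-2q+3)-2.$$

We build a graph $H$. Replace each $v\in V(F)$ by an independent set $B_v$ of size $m$, and join $B_u$ completely to $B_v$ whenever $uv\in E(F)$. For each ordered pair $(v,u)$ of distinct nonadjacent vertices of $F$, add two {\it special} vertices. Join both to all of $B_u$, and to all of $B_x$ for each $x\in N_F(v)-N_F(u)$. Finally, join any two special vertices which belong to different ordered pairs.

There are $s$ special vertices, each of degree $(2q-3)m+s-2$. By symmetry, each other vertex has degree $(2q-2)m+(2q-3)s/q^2$. These numbers are equal by the choice of $m$, and we let $d$ be their common value.

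\begin{lemma}\label{twocolours}
In any proper $k$-colouring of $H$, at most two colours appear on dominant vertices.
\end{lemma}

\begin{proof}
Every vertex of $H$ has a {\it twin}, that is, another vertex with the same neighbourhood. A twin of a dominant vertex $a$ must have the colour of $a$. So no neighbour of $a$ is dominant. It follows that all dominant special vertices belong to one ordered pair, and have one colour. Similarly, the dominant vertices in any one $B_v$ have one colour.

It remains to show that there are no dominant $a\in B_v$ and $a'\in B_u$ with $u\ne v$. Suppose otherwise. Then $u$ and $v$ are nonadjacent in $F$. The two special vertices of $(v,u)$ are adjacent to $a'$, so they have different colours, and one of them, $z$, does not have the colour of $a$. Hence some $y\in N(a)$ has the colour of $z$. Neither special vertex of $(v,u)$ is adjacent to $a$, and all other special vertices are adjacent to $z$. So $y$ is not special. As $y$ is adjacent to $a$ but not to $z$, it lies in $B_x$ for some $x\in N_F(v)\cap N_F(u)$. Now $y$ and $z$ are distinct neighbours of $a'$ with the same colour, a contradiction.
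\end{proof}

Let $G$ consist of $\lfloor d/2\rfloor$ disjoint copies of $H$. By Lemma \ref{twocolours}, $b(G)\le d$. As $q\to\infty$, we have $m\sim2q^4$, $d\sim4q^5$ and $|V(H)|\sim2q^6$. So $|V(G)|\sim4^{-6/5}d^{11/5}$. Since $4^{6/5}<6$, Theorem \ref{example} follows.

\section{The Proof of Theorem \ref{random}}\label{sec:random}

Let $n$ be an even integer between $\frac{d^2}{6\log d}$ and $\frac{d^2}{5\log d}$. We first find a nearly regular example.

\begin{lemma}\label{nearly}
For large $d$, there is an $n$-vertex graph $G_0$ with all degrees between $d-2d^{3/5}$ and $d-1$ and maximum codegree at most $d^{3/5}$, such that under every assignment of $k$ colours to its vertices, fewer than $k$ vertices have rainbow neighbourhoods.
\end{lemma}

\begin{proof}
Include each edge independently with probability $p=(d-d^{3/5})/n$. By the Chernoff bound, the conditions on degrees and codegrees hold with probability $1-o(1)$.

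Fix an assignment of colours and a set $S$ of $k$ vertices. Let $n_c$ be the number of vertices outside $S$ with colour $c$. For $v\in S$, the probability that $N(v)-S$ is rainbow is at most
$$\prod_c(1-p)^{n_c-1}(1+n_cp)\le e^{-p(n-2k)}\Big(1+\frac{pn}{k}\Big)^k\le e^{-(1-o(1))d}\,2^k\le e^{-d/4}.$$
These $k$ events are independent. There are at most $k^nn^k\le e^{(1/5+o(1))d^2}$ choices for the assignment and $S$, so a union bound completes the proof.
\end{proof}

Among the graphs on $V(G_0)$ which contain $G_0$ and have maximum degree at most $d$, let $G$ have the most edges. Call an edge of $G$ {\it new} if it is not in $G_0$. Each vertex meets at most $2d^{3/5}$ new edges.

Suppose $G$ is not $d$-regular. Since $n$ is even, there are vertices $u,v$ of degree less than $d$, where either $u\ne v$, or $u=v$ has degree at most $d-2$. By maximality, every vertex outside $N[u]$ has degree $d$, and so meets a new edge. At most $2k(1+2d^{3/5})<n$ vertices lie in $N[u]\cup N[v]$ or are joined to this set by a new edge. Hence some new edge $xy$ has both ends outside $N[u]\cup N[v]$. Replacing $xy$ by $ux$ and $vy$ contradicts maximality.

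So $G$ is $d$-regular, and its maximum codegree is at most $5d^{3/5}\le d^{2/3}$. A neighbourhood which is rainbow in $G$ is rainbow in $G_0$, so $b(G)\le d$. This proves Theorem \ref{random}.

\section{The Proof of Theorem \ref{general}}\label{sec:general}

Since $f(d)\le2d^3$ \cite{cj}, we may assume that $d$ is large. Let $G$ be $d$-regular with $n\ge Cd^{5/2}$ vertices, and set $\gamma=10^{-6}$.

Section \ref{sec:example} shows what can go wrong: a vertex of $Q_j$ may be adjacent to almost all of $Q_i$, leaving no place in $Q_i$ for its colour. We choose the centres so that at least $\sqrt d$ places are always left, and reserve one of them in advance.

\begin{definition}\label{sepdef}
{\rm The centres $v_1,\dots,v_k$ are {\it separated} if for every $i$:
\begin{enumerate}
\item[(a)] $\sum_{j\ne i}|Q_i\cap Q_j|\le\gamma\sqrt d$,
\item[(b)] at most $\gamma d^{3/2}$ edges join $Q_i$ to $W-Q_i$,
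\item[(c)] $v_i$ is adjacent to no centre, and $|N(v_i)-N(z)|>\sqrt d$ for every $z\in W-Q_i$,
\item[(d)] $\sum_j\min\{|N(z)\cap Q_j|,\sqrt d\}\le d/100$ for every $z\in Q_i$.
\end{enumerate}}
\end{definition}

The theorem is a consequence of the next two lemmas.

\begin{lemma}\label{sepexists}
If $C$ is large enough, then $G$ has $k$ separated centres.
\end{lemma}

\begin{lemma}\label{sepgood}
If $G$ has $k$ separated centres, then $b(G)=k$.
\end{lemma}

\subsection{Proof of Lemma \ref{sepexists}}

Place each vertex in a set $R$ independently with probability $p=2k/n\le4/(Cd^{3/2})$. Condition on $v\in R$, and consider (a)--(d) for $v$, with $R$ as the set of centres. The implicit constants below do not depend on $C$.

The quantities in (a) and (b) have expectations at most $pk^2$ and $pk^2d$. By Markov's inequality, each of these conditions fails with probability $O(1/C)$.

Let $T$ be the set of vertices $z$ with $|N(v)-N(z)|\le\sqrt d$, and note that $v\in T$. Each $z\in T$ has at least $d/2$ neighbours in $N(v)$, so $|T|\le2d$. By regularity, each has at most $\sqrt d$ neighbours outside $N(v)$. So $\bigcup_{z\in T}N[z]$ has $O(d^{3/2})$ vertices. Condition (c) holds unless this set meets $R-v$, which has probability $O(1/C)$.

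For $z\in N[v]$, the sum $\sum_{u\in R-v}\min\{|N(z)\cap N[u]|,\sqrt d\}$ has expectation at most $pdk=O(\sqrt d/C)$. It is a sum of independent variables with values in $[0,\sqrt d]$, so its variance is $O(d/C)$. By Chebyshev's inequality, it exceeds $d/200$ with probability $O(1/(Cd))$. The term for $u=v$ is at most $\sqrt d$. Summing over $z$, we see that (d) fails with probability $O(1/C)$.

So for large $C$, all four conditions hold for $v$ with probability at least $1/2$. The expected number of vertices of $R$ for which they hold is thus at least $pn/2=k$, and we can choose $k$ such vertices. Discarding the rest of $R$ preserves the conditions. \qed

\subsection{Proof of Lemma \ref{sepgood}}

Let $O_i$ consist of those vertices of $N(v_i)$ which lie in no other $Q_j$ and have at most $d/100$ neighbours in $W-Q_i$. We call the vertices of $W-\bigcup_iO_i$ {\it exceptional}. By (a) and (b), each $Q_i$ contains at most $1+101\gamma\sqrt d$ of them.

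Set $e_i(z)=|N(z)\cap O_i|$ for $z\in W-Q_i$, and $e_i(z)=0$ for $z\in Q_i$. Since the $O_i$ are disjoint, and by (b),
\begin{equation}\label{esums}
\sum_ie_i(z)\le d\qquad\text{and}\qquad\sum_{z\in W}e_i(z)\le\gamma d^{3/2}.
\end{equation}
Note also that $e_i(z)=0$ if $z$ is a centre, and $e_i(z)\le d/100$ if $z$ is not exceptional.

For each exceptional $z$, there is at most one $i$ with $e_i(z)>3d/5$. If there is one, we give $z$ a {\it partner} in $O_i-N(z)$. By \eqref{esums}, at most $2\gamma\sqrt d$ partners are needed from each $O_i$, so by (c) we can choose them all distinct. A {\it group} is an exceptional vertex together with its partner, if it has one. The two members of a group are nonadjacent and lie in no common $Q_j$. Let $Z$ be the union of the groups. Then $|Z\cap Q_i|\le\rho$ for every $i$, where $\rho=\sqrt d/1000$. Set $X_i=Q_i-Z\subseteq O_i$.

We call a partial colouring of $G[W]$ {\it valid} if it is proper, each $v_i$ has colour $i$, and each $Q_i$ is rainbow. Once $Z$ is coloured, a vertex is {\it open to $c$} if it has no neighbour in $Z$ of colour $c$.

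\begin{lemma}\label{precolour}
There is a valid colouring of $Z$ such that whenever a colour $c$ does not appear on $Z\cap Q_i$, at least $3d/10$ vertices of $X_i$ are open to $c$.
\end{lemma}

\begin{proof}
Give each $v_i$ colour $i$. We colour the other groups one at a time, using a single colour for each. Let $\lambda(i,c)$ be the current sum of $e_i(z)$ over the vertices $z$ of colour $c$ with $e_i(z)>\sqrt d$. When colouring a group, we avoid every colour $c$ such that:
\begin{enumerate}
\item[(i)] $c$ appears on a neighbour of a member, or on a $Q_i$ containing a member, or
\item[(ii)] $c$ has already been used at least $10\rho$ times, or
\item[(iii)] $\lambda(i,c)>d/20$ for some $i$ such that $e_i(z)>\sqrt d$ for a member $z$.
\end{enumerate}
By (d), each member has at most $d/100$ neighbours in $Z$. By (a), it lies in at most $1+\gamma\sqrt d$ of the $Q_i$. So (i) excludes at most $d/25$ colours. Since $|Z|\le k\rho$, (ii) excludes at most $k/10$. By \eqref{esums}, (iii) involves at most $2\sqrt d$ indices $i$, each excluding at most $20\gamma\sqrt d$ colours. Hence some colour is always left, and by (i) the colouring is valid.

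Suppose $c$ does not appear on $Z\cap Q_i$, and consider the last group, if any, which increased $\lambda(i,c)$. Its exceptional member $z$ has $e_i(z)\le3d/5$, as otherwise its partner would lie in $Q_i$. So by (iii), the final value of $\lambda(i,c)$ is at most $\frac d{20}+\frac{3d}5+\frac d{100}=0.66d$. By (ii), the vertices of colour $c$ not counted in $\lambda(i,c)$ have at most $(10\rho+2)\sqrt d\le0.02d$ neighbours in $X_i$ in total. Since $|X_i|\ge0.99d$, the lemma follows.
\end{proof}

We finish with the switching argument used by Aharoni, Berger and Ziv \cite{abz} for strong colourings. Take a valid extension of this colouring with as many coloured vertices as possible. By Observation \ref{greedy}, we may assume that some $X_h$ contains an uncoloured vertex $x$. Let $c$ be a colour missing from $Q_h$.

At most $d/100$ vertices of $X_h$ have a colour appearing on $N(x)-Q_h$. Choose $w\in X_h$ which is open to $c$ and is not one of these. If $w$ is coloured, move its colour to $x$. The colouring is still valid, and $w$ is now uncoloured.

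Let $I$ be the set of $i\ne h$ such that $c$ does not appear on $Z\cap Q_i$. For $i\in I$, let $y_i$ be the vertex of $X_i$ with colour $c$, if there is one. Let $Y_i$ consist of the vertices of $X_i$ which are open to $c$, are not adjacent to $w$, and, if $y_i$ exists, do not have a colour appearing on $N(y_i)-Q_i$. Then $|Y_i|\ge0.28d$. The edges between different $Y_i$ form a graph of maximum degree at most $d/100$. So Theorem \ref{haxell} gives pairwise nonadjacent vertices $w_i\in Y_i$, for $i\in I$.

Give colour $c$ to $w$ and to every $w_i$. Whenever $y_i$ exists and differs from $w_i$, give it the former colour of $w_i$, or uncolour it if $w_i$ had none. Each $Q_i$ is still rainbow. The vertices of colour $c$ outside $Z$ are now $w$ and the $w_i$, so this colour class is independent. The $y_i$ are pairwise nonadjacent, so the definition of $Y_i$ shows that the other classes are independent too. The number of coloured vertices has increased in $X_h$ and decreased in no $X_i$. This contradiction proves Lemma \ref{sepgood}. \qed

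\section{The Proof of Theorem \ref{sparse}}\label{sec:sparse}

Fix $\varepsilon$, and let $G$ be an $n$-vertex graph as in the theorem. Asymptotic notation refers to $d\to\infty$, and implicit constants may depend on $\varepsilon$. We set
$$t=d^{1-\varepsilon},\qquad \xi=d^{-\varepsilon/3},\qquad \beta=\tfrac13e^{-3/\varepsilon},\qquad r=\Big\lceil\frac{\log d}{\sqrt{\log\log d}}\Big\rceil,$$
$$\Lambda=e^7(2/\beta)^r=d^{o(1)},\qquad \kappa=(r+1)(t+2)=d^{1-\varepsilon+o(1)}.$$

We choose the centres so that a constant proportion of each $Q_j$ lies in no other $Q_i$. The vertices lying in several of these sets are coloured first, one at a time. Then, for each $j$ in turn, we match the rest of $Q_j$ to the colours missing from $Q_j$. The matching is random, and nearly unbiased in a sense made precise below. This keeps the colours evenly available for the later matchings.

\subsection{Choosing the Centres}

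\begin{lemma}\label{centres}
We can choose the centres so that every vertex lies in at most $r$ of the $Q_i$, and every $Q_j$ contains at least $\beta k$ non-centres which lie in no other $Q_i$.
\end{lemma}

\begin{proof}
Place each vertex in a set $R$ independently with probability $p=2k/n$, so that $pk\le(2+o(1))/\varepsilon$. Condition on $v\in R$. The probability that $|N[x]\cap R|>r$ for some $x\in N[v]$ is at most $k(pk)^r/r!=o(1)$.

Let $Y$ count the $x\in N(v)$ with $N[x]\cap R=\{v\}$. Then $E[Y]=d(1-p)^d\ge2\beta k$. Closed neighbourhoods of distinct vertices share at most $t+2$ vertices, and $pt=o(1)$. So
$$E[Y^2]\le E[Y]+d^2(1-p)^{2d-t-2}=(1+o(1))E[Y]^2,$$
and $P(Y<\beta k)=o(1)$ by Chebyshev's inequality. Thus the expected number of $v\in R$ for which neither bad event occurs is $(2-o(1))k$. We take $k$ such vertices as the centres.
\end{proof}

Fix these centres. From now on, neighbourhoods are taken in $G[W]$. Let $X_j$ be the set of non-centres of $Q_j$ lying in no other $Q_i$, and let $S_j$ be the set of the remaining non-centres of $Q_j$. As $v_i\in Q_j$ precisely if $v_j\in Q_i$, each $Q_j$ contains at most $r$ centres. For $u\in W$, let
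$$\Gamma(u)=\Big(N(u)\cup\bigcup_{j:\,u\in Q_j}Q_j\Big)-\{u\}.$$
These are the vertices whose colours must differ from that of $u$. Note that $z\in\Gamma(u)$ precisely if $u\in\Gamma(z)$. The set $\Gamma(z)$ is covered by the closed neighbourhoods of $z$ and of the at most $r$ centres in $N[z]$. So the codegree bound gives
\begin{equation}\label{overlap}
\begin{aligned}
|\Gamma(z)\cap Q_j|&\le\kappa&&\text{if }z\notin Q_j,\\
|\Gamma(z)\cap N(u)|&\le\kappa&&\text{if $u\ne z$ and $u$ is not a centre}.
\end{aligned}
\end{equation}

\subsection{Random Perfect Matchings}

We will colour each $X_j$ using the following lemma.

\begin{lemma}\label{matching}
Suppose $2\Lambda/m\le\eta\le(20\Lambda)^{-2}$. Let $(a_{wc})$ be an $m\times m$ matrix with entries in $[0,\Lambda/m]$, whose row and column sums lie in $[1-\eta,1+\eta]$. Suppose that $\sum_ca_{wc}a_{w'c}\le(1+\eta)/m$ for all distinct rows $w,w'$. Then there is a random bijection from the rows to the columns which sends each $w$ to each $c$ with probability at most $2a_{wc}$.
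\end{lemma}

\begin{proof}
For a set $S$ of rows and a set $T$ of columns, let $a(S,T)$ be the sum of the entries in $S\times T$. The sum of the squares of all entries is at most $2\Lambda\le\eta m$. So, expanding the square,
$$\sum_c\Big(a(S,\{c\})-\frac{|S|}m\Big)^2\le\eta m+\big((1+\eta)-2(1-\eta)+1\big)\frac{|S|^2}m\le4\eta m.$$
By the Cauchy--Schwarz inequality, $a(S,T)\ge|S||T|/m-2\sqrt\eta\,m$.

We claim that $2a(S,T)\ge|S|+|T|-m$. We may assume that the right side is positive. Suppose that $|S|\le|T|$, so $|T|>m/2$. If $|S|\ge8\sqrt\eta\,m$, then
$$2a(S,T)\ge|S||T|/m\ge|S|+|T|-m.$$
Otherwise, fewer than $8\sqrt\eta\,m$ columns lie outside $T$. Then each row has weight at least $1-\eta-8\sqrt\eta\,\Lambda\ge1/2$ in $T$, and so $2a(S,T)\ge|S|$. The case $|T|<|S|$ is the same, with rows and columns exchanged.

By the claim and the max-flow min-cut theorem, there is a doubly stochastic matrix whose entries are at most those of $(2a_{wc})$. By Birkhoff's theorem, it is a convex combination of permutation matrices. This combination is the required distribution.
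\end{proof}

\subsection{The Colouring Procedure}

We begin by giving each $v_i$ colour $i$. In the {\it first phase}, we colour the vertices of $\bigcup_jS_j$ in a fixed order, one in each step. In the {\it second phase}, we colour $X_1,\dots,X_k$, one set in each step. No step will use a colour more than once.

For $A\subseteq W$ and a colour $c$, we define the following.
\begin{itemize}
\item $h_A(c)$ is the probability, given the past, that a given step uses $c$ on $A$.
\item $s_A(c)$ is the product of $1-h_A(c)$ over the steps performed so far.
\item $M_A(c)$ is $0$ if $c$ appears on $A$, and is $1/s_A(c)$ otherwise.
\end{itemize}
Since a step uses $c$ at most once, $h_A(c)$ is additive in $A$. So $s_A(c)$ can only decrease when $A$ is enlarged. Additivity also gives $(1-h_A)(1-h_B)\ge(1-h_{A\cup B})(1-h_{A\cap B})$ for each colour and step. Hence, whenever $s_{A\cap B}(c)>0$,
\begin{equation}\label{product}
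M_A(c)M_B(c)\le M_{A\cup B}(c)/s_{A\cap B}(c).
\end{equation}
If $w\in Q_j$ is uncoloured, then each step so far has coloured either one vertex of $Q_j-w$ or a set disjoint from $Q_j$. So
\begin{equation}\label{factor}
M_{\Gamma(w)}(c)=M_{Q_j}(c)\,M_{\Gamma(w)-Q_j}(c).
\end{equation}

In the first phase, the vertex $w$ receives colour $c$ with probability proportional to $M_{\Gamma(w)}(c)$. In the second phase, we colour $X_j$ by applying Lemma \ref{matching} to the matrix $a_{wc}=M_{\Gamma(w)}(c)/k$, where $w$ ranges over $X_j$ and $c$ over the $|X_j|$ colours missing from $Q_j$. In either case, $w$ never receives a colour appearing on $\Gamma(w)$. So by Observation \ref{greedy}, it suffices to show that the procedure can reach its end.

We track four kinds of sums:
\begin{enumerate}
\item[(A)] $\sum_cM_{\Gamma(u)}(c)$, for each non-centre $u$,
\item[(B)] $\sum_cM_{\Gamma(u)\cup\Gamma(u')}(c)$, for each pair of distinct vertices $u,u'$ in the same $X_j$,
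\item[(C)] $\sum_wM_{\Gamma(w)}(c)$, over the non-centres $w\in N(u)$, for each non-centre $u$ and colour $c$,
\item[(D)] $\sum_{w\in Y}M_{\Gamma(w)-Q_j}(c)$, for each $j$, each $Y\in\{S_j,X_j\}$ and each colour $c$.
\end{enumerate}
A sum of kind (A), (B) or (C) is {\it frozen} just before the step which colours $u$, and keeps its value from then on. In (C) and (D), the term indexed by $w$ is likewise frozen just before the step which colours $w$. There are $O(d^3)$ sums, each with at most $k$ terms.

We say that the procedure is {\it balanced} if every sum is within $\xi k$ of its number of terms. We halt as soon as it is not balanced. Theorem \ref{sparse} follows from the next two lemmas.

\begin{lemma}\label{step}
If the procedure has not halted, then the next step can be performed, and:
\begin{enumerate}
\item[(I)] each vertex $w$ coloured in this step receives each colour $c$ with probability at most $2M_{\Gamma(w)}(c)/k$,
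\item[(II)] after this step, $s_A(c)\ge1/\Lambda$ for every colour $c$, whenever $A=\Gamma(u)$ for an uncoloured $u$, or $A=\Gamma(u)\cup\Gamma(u')$ for uncoloured $u,u'$ in the same $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the steps. Initially every $s_A(c)$ is $1$. For a step of the first phase, the normalizing factor is a sum of kind (A). It lies between $(1-\xi)k$ and $(1+\xi)k$, so the step can be performed and (I) holds.

We next estimate $s_{Q_j}(c)$ while $X_j$ is uncoloured. It changes only when we colour some $w\in S_j$ at a time when $c$ is missing from $Q_j$. By \eqref{factor}, it then decreases by exactly
$$s_{Q_j}(c)\,h_{Q_j}(c)=\frac{M_{\Gamma(w)-Q_j}(c)}{\sum_{c'}M_{\Gamma(w)}(c')}.$$
The numerators, up to and including the current step, are distinct frozen terms of the sum (D) for $S_j$ and $c$. So they add up to at most $|S_j|+\xi k$. If the first phase is over and $c$ is still missing from $Q_j$, then all terms of that sum occur, and they add up to at least $|S_j|-\xi k$. Since $k-r\le|S_j|+|X_j|\le k$, we obtain
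\begin{equation}\label{lowers}
s_{Q_j}(c)\ge|X_j|/k-4\xi\ge\beta/2
\end{equation}
for every $c$. This also holds after the current step, unless that step colours $X_j$. In the second phase, for $c$ missing from $Q_j$, we also obtain
\begin{equation}\label{uppers}
s_{Q_j}(c)\le|X_j|/k+4\xi.
\end{equation}

Suppose now that the step is to colour $X_j$, and let $m=|X_j|\ge\beta k$. We check the hypotheses of Lemma \ref{matching}. By (II) for the previous step, the entries are at most $\Lambda/k\le\Lambda/m$. If $c$ appears on $Q_j$ then $M_{\Gamma(w)}(c)=0$ for all $w\in X_j$, so by (A) the row sums are within $\xi$ of $1$. By \eqref{factor}, the sum of column $c$ is
$$\frac{1}{k\,s_{Q_j}(c)}\sum_{w\in X_j}M_{\Gamma(w)-Q_j}(c),$$
which is $1+O(\xi)$ by (D), \eqref{lowers} and \eqref{uppers}.

For distinct $w,w'\in X_j$, the set $\Gamma(w)\cap\Gamma(w')$ has at most $t$ vertices outside $Q_j$. By induction, each of these which is already coloured had probability at most $2\Lambda/k$ of receiving any given colour. So
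$$s_{\Gamma(w)\cap\Gamma(w')}(c)\ge\Big(1-\frac{2t\Lambda}k\Big)s_{Q_j}(c)\ge(1-O(\xi))\frac mk.$$
Now \eqref{product} and (B) give $\sum_ca_{wc}a_{w'c}\le(1+O(\xi))/m$. As $\Lambda=d^{o(1)}$, Lemma \ref{matching} applies with $\eta$ a constant multiple of $\xi$. So the step can be performed and (I) holds.

It remains to prove (II). Let $u$ be uncoloured after the step. By (I) and (C), the sum of $h_{N(u)}(c)$ over all steps, including this one, is at most $2(d+\xi k)/k\le3$. Since $X_i\subseteq N(v_i)$ and $u$ is not a centre, each step colours at most $t$ vertices of $N(u)$. So each summand is at most $2t\Lambda/k=o(1)$. It follows that $s_{N(u)}(c)\ge e^{-7}$, and that $s_{N(u)\cup N(u')}(c)\ge e^{-7}$ if $u'$ is also uncoloured.

Every step so far which met a $Q_j$ containing $u$ coloured a single vertex. Comparing the factors step by step, and using \eqref{lowers}, we get
$$s_{\Gamma(u)}(c)\ge s_{N(u)}(c)\prod_{j:\,u\in Q_j}s_{Q_j}(c)\ge e^{-7}(\beta/2)^r=1/\Lambda.$$
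In the same way, $s_{\Gamma(u)\cup\Gamma(u')}(c)\ge s_{N(u)\cup N(u')}(c)\,s_{Q_j}(c)\ge1/\Lambda$ for uncoloured $u,u'\in X_j$.
\end{proof}

\begin{lemma}\label{balanced}
With probability $1-o(1)$, the procedure is balanced throughout.
\end{lemma}

\begin{proof}
Fix one of the sums, and keep it constant if the procedure halts. We say that an unfrozen term $M_A(c)$ is {\it killed} when $c$ is used on $A$.

Each step kills at most $\kappa$ terms. For (A) and (B), this is because a step which does not colour $u$ colours at most $2t\le\kappa$ vertices of the relevant set $A$. For (C) and (D), at most one vertex $z$ receives the colour $c$, and the term indexed by $w$ is killed only if $w\in\Gamma(z)$. In (C) we have $z\ne u$, as the sum is not frozen. In (D), nothing is killed unless $z\notin Q_j$. So \eqref{overlap} gives the bound.

Initially each term is $0$ or $1$, and at most $\kappa$ terms are $0$. For (C) and (D), this follows from \eqref{overlap} with $z=v_c$. For (A) and (B), it holds because each $\Gamma(u)$ contains at most $r^2$ centres. As $\kappa\le\xi k/2$, it is enough to show that the sum is unlikely to move by $\xi k/2$.

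Consider a step, and an unfrozen term $M=M_A(c)$, and write $h=h_A(c)$. By Lemma \ref{step}(II) and the monotonicity of $s_A(c)$ in $A$, we have $h<1$ and $M/(1-h)\le\Lambda$. The term is killed with probability $h$, and otherwise becomes $M/(1-h)$. Let $L$ be the sum of $M/(1-h)$ over the terms killed in this step. Then $0\le L\le\kappa\Lambda$ and, conditionally on the past,
$$E[L]=\sum\Big(\frac M{1-h}-M\Big),$$
where we sum over the unfrozen terms. Thus the step changes our sum by $E[L]-L$. So the sum is a martingale whose increments have absolute value at most $\kappa\Lambda$ and conditional variance at most $\kappa\Lambda E[L]$.

For a fixed term, the quantities $M/(1-h)-M$ telescope up to the step in which it is killed or frozen, and it contributes nothing afterwards. So they add up to at most $\Lambda$. Hence the sum of the conditional variances is at most $\kappa\Lambda^2k$. By Theorem \ref{freedman}, the probability that our sum ever moves by $\xi k/2$ is at most
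$$2\exp\Big(-\frac{\xi^2k}{16\kappa\Lambda^2}\Big)=\exp\big(-d^{\varepsilon/3-o(1)}\big).$$
A union bound over the $O(d^3)$ sums proves the lemma.
\end{proof}

By Lemmas \ref{step} and \ref{balanced}, with positive probability the procedure colours all of $W$. The colouring is proper, each $Q_i$ is rainbow, and each $v_i$ has colour $i$. By Observation \ref{greedy}, $b(G)=d+1$. This proves Theorem \ref{sparse}.

\end{document}
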